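# The optimal localization radius for Schrödinger equations with short-range time-dependent interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soffer and Wu proved that if the interaction is $O(\langle x\rangle^{-\delta})$ with $\delta>2$, then every $L^2$-bounded Schrödinger solution is asymptotically a free wave plus a part supported in $|x|\le t^{1/2+\epsilon}$. We prove this decomposition for every $\delta>1$, in every dimension, with radius $o(t^{\max(1/2,1/\delta)})$. This radius is optimal for $\delta\le2$ in all dimensions, and for $\delta>2$ in dimensions $n\le3$. In the latter case we characterize the possible spreading by an integral test, whose threshold is $\sqrt{t/\log\log t}$.

## 1. Introduction

Let $n\ge1$, and let $\psi\in C([0,\infty);L^2(\mathbb R^n))$ solve, in Duhamel form,
$$
i\partial_t\psi+\Delta\psi=V\psi,\qquad |V(t,x)|\le A\langle x\rangle^{-\delta},\quad \delta>1,\qquad \sup_t\|\psi(t)\|_{L^2}\le1. \tag{1}
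$$
The potential is measurable and may be complex. This includes the nonlinear interactions $V=\mathcal N(x,t,\psi)$ of [1, Assumption "Space localized potentials"]. Once $V$ is frozen the equation is linear, so any $L^2$-bounded solution can be normalized as in (1).

If $\hat\phi\in C_c^\infty(\mathbb R^n\setminus0)$, non-stationary phase gives $\|\langle x\rangle^{-\delta}e^{is\Delta}\phi\|_{L^2}\lesssim\langle s\rangle^{-\delta}$. By Duhamel's formula and density we may therefore define
$$
\psi_+=\operatorname*{w-lim}_{t\to\infty}e^{-it\Delta}\psi(t),\qquad r(t)=\psi(t)-e^{it\Delta}\psi_+ .
$$
The vector $\psi_+$ is the value of the free channel wave operator of [1]. The problem is to locate the mass of $r(t)$.

### Previous results

- Soffer and Wu [1] proved that $\|r(t)\|_{L^2(|x|>t^{1/2+\epsilon})}\to0$ when $\delta>2$. For $1<\delta\le2$ they construct the wave operator but do not localize $r$.
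- Liu and Soffer [2] obtained an $O(t^{1/2})$ first-moment bound on the weakly localized part of radial solutions bounded in $H^1(\mathbb R^3)$.
- Soffer and Stewart [3] obtained the radius $t^{1/2+\epsilon}$ for $n=1$ and $\delta\ge2$, with an additional defocusing nonlinearity. They assume an $H^1$ bound and decay of $\partial_xV$. They obtain an $O(t^{1/2})$ first moment for nonradiative solutions, and remark that their method would give weaker localization for $\delta>1$. In [4] they localize the kinetic energy, and record $t^{1/2+\epsilon}$ as the best known bound for the mass when $n\le4$.
- For $n\ge5$, under further hypotheses, the non-free part does not spread at all [5, 6].
- Yafaev [8] constructed states trapped by slowly vanishing interactions. Soffer and Wu [7] constructed states spreading like $t^\alpha$, $\alpha<1/2$, for $\delta=2$ and $n\ge3$.

### New results

Put $\gamma=\max(1/2,1/\delta)$.

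**Theorem 1.** *For every $n\ge1$, $\delta>1$ and $\varepsilon>0$, every solution of (1) satisfies*
$$\lim_{t\to\infty}\|r(t)\|_{L^2(|x|>\varepsilon t^\gamma)}=0 .$$

By a diagonal argument and (F1) below, there is then a function $\rho(t)=o(t^\gamma)$ such that
$$\psi(t)=e^{it\Delta}\psi_++\mathbf 1_{|x|\le\rho(t)}\psi(t)+o_{L^2}(1).$$
Thus the weakly localized part has first moment $o(t^\gamma)$.

Call $\ell:[1,\infty)\to[1,\infty)$ a *gauge* if
$$|\ell(t)-\ell(t')|\le|\log(t/t')|\qquad\text{and}\qquad\int_1^\infty e^{-\ell(t)}\frac{dt}t<\infty .$$
Every gauge tends to infinity.

**Theorem 2.** *Let $n\ge1$ and $\delta>2$. For every solution of (1) there is a gauge $\ell$ such that*
$$\limsup_{t\to\infty}\|r(t)\|_{L^2(|x|>K\sqrt{t/\ell(t)})}\le C_ne^{-c_nK}\qquad(K\ge1).$$

**Theorem 3.** *Let $\ell$ be any gauge. In each case below there are a smooth real $V$ and a solution of (1), with $\|\psi(t)\|_{L^2}=1$ and $\psi_+=0$, having the stated properties.*

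*(a) If $n\le3$: $V$ is bounded and supported in $|x|\le3$, and*
$$\liminf_{t\to\infty}\|\psi(t)\|_{L^2(|x|>K\sqrt{t/\ell(t)})}\ge ce^{-5K}\qquad(K\ge1).$$

*(b) If $n\ge1$ and $1<\delta\le2$: $\ \|\psi(t)\|_{L^2(|x|\le e^{-2\ell(t)}t^\gamma)}\to0$.*

**Corollary 4.** *Suppose that $1<\delta\le2$, or that $\delta>2$ and $n\le3$. A positive function $\rho$ satisfies $\|r(t)\|_{L^2(|x|>\rho(t))}\to0$ for all $A,V,\psi$ as in (1) if and only if $\liminf_{t\to\infty}\rho(t)/t^\gamma>0$.*

*Proof.* Sufficiency is Theorem 1. If the lower limit is zero, choose $t_k\to\infty$ with $\rho(t_k)\le e^{-2k}t_k^\gamma$. Then $\ell(t)=\min_{k\ge1}(k+|\log(t/t_k)|)$ is a gauge with $\ell(t_k)\le k$. Apply Theorem 3 along $t_k$. ∎

For any gauge, Chebyshev's inequality shows that $\{t\in[e,T]:\ell(t)\le\frac12\log\log t\}$ has $dt/t$-measure $O(\sqrt{\log T})$. So for $\delta>2$ the remainder is confined to the scale $\sqrt{t/\log\log t}$, outside a set of times of logarithmic density zero. Since $1+2\log(2+\log t)$ is a gauge, Theorem 3(a) shows that this scale is attained.

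We do not claim optimality when $\delta>2$ and $n\ge4$. We do not treat the charge transfer or $L^p$ interactions of [1].

### Sources of the ideas

Section 3 uses the incoming/outgoing method of Enss [9], in the forward/backward Duhamel form of [5, 1]. Cutoffs in a single coordinate also appear in [10]. Section 6 uses a Carleman estimate. The examples build on the adiabatic constructions of [7, 8] and on the Bragg pulses of atom optics. The iterated logarithm and the truncated profile of Section 7 parallel the log-log blow-up theory of mass-critical NLS [11]. In that setting, Kwak and Kwon [12] relate the mass in the self-similar region to the size of the radiation. No theorem from these papers is used below.

## 2. Reduction to one dimension

The set $\{|x|>R\}$ is covered by the half-spaces $\{\pm x_k>R/\sqrt n\}$. It therefore suffices to estimate $r$ on $\{x_1>R\}$.

Let $\Delta'$ be the Laplacian in the other variables. Let $\mathcal H=L^2(\mathbb R^{n-1})$, or $\mathbb C$ if $n=1$, with norm $|\cdot|$. Set
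$$u=e^{-it\Delta'}\psi,\qquad w=e^{-it\Delta'}r,\qquad G=e^{-it\Delta'}(V\psi).$$
In Sections 2–6 these are $\mathcal H$-valued functions of $x=x_1$. Write $D=-i\partial_x$ and $U(t)=e^{it\partial_x^2}$. Let $\|\cdot\|$ be the $L^2$ norm and $\|\cdot\|_{>R}$ the norm of $L^2((R,\infty);\mathcal H)$. Inner products are linear in the first slot.

We have $\|w(t)\|_{>R}=\|r(t)\|_{L^2(x_1>R)}$, and
$$
(i\partial_t+\partial_x^2)w=G,\qquad w=u-U(t)\psi_+,\qquad U(-t)w(t)\rightharpoonup0, \tag{2}
$$
$$
|G|\le A\langle x\rangle^{-\delta}|u|,\qquad \|G(t)\|_{>R}\le AR^{-\delta}. \tag{3}
$$

The standard asymptotic formula $U(t)f=(2it)^{-1/2}e^{ix^2/4t}\hat f(x/2t)+o_{L^2}(1)$ gives two facts for $f\in L^2$, as $t\to\infty$.

- **(F1)** If $b(t)=o(t)$, then $\|\mathbf 1_{|x|\le b(t)}U(t)f\|\to0$. The same holds for $e^{it\Delta}$ on $\mathbb R^n$.
- **(F2)** $\|U(t)\mathbf 1_{D<0}f\|_{>0}\to0$.

We also use the lens transform, which is checked by differentiation in any dimension. Let $R(t)>0$, $ds=dt/R^2$, $z=x/R$, and $v=R^{-n/2}e^{iR_t|x|^2/(4R)}Z(s,z)$. Then
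$$
(i\partial_t+\Delta)v=R^{-2-n/2}e^{iR_t|x|^2/(4R)}\big(i\partial_s+\Delta_z+b|z|^2\big)Z,\qquad b=-\tfrac14R^3R_{tt}. \tag{4}
$$

Auxiliary letters are reused from section to section.

## 3. Proof of Theorem 1 for $1<\delta<2$

Choose a smooth $a_+:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $a_-=1-a_+$. For $v\in\mathbb R$ and $\mu>0$, let $\Pi_\pm=a_\pm((D-v/2)/\mu)$.

**Lemma 5.** *If $\pm\sigma\ge0$ and $\mu b\ge1$, then for all $R$ and $N$,*
$$\big\|\mathbf 1_{x<R+v\sigma-b-4\mu|\sigma|}\,U(\sigma)\Pi_\pm\mathbf 1_{x>R}\big\|\le C_N(\mu b+\mu^2|\sigma|)^{-N}.$$

*Proof.* By translation, Galilean invariance and scaling, assume $R=v=0$ and $\mu=1$. The kernel $(2\pi)^{-1}\int e^{i(z\xi-\sigma\xi^2)}a_\pm(\xi)\,d\xi$ is needed only for $z\le-b-4|\sigma|$. There, on the support of $a_\pm$, we have $2\sigma\xi-z\gtrsim|z|+|\sigma|\langle\xi\rangle$. Hence
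$$|\partial_\xi^j(2\sigma\xi-z)^{-1}|\lesssim_j|z|^{-1}\langle\xi\rangle^{-j}.$$
Repeated integration by parts bounds the kernel by $C_N|z|^{-N-1}$. Apply Young's inequality. ∎

Here $\gamma=1/\delta\in(1/2,1)$. Define the bounded nonincreasing function
$$m(K)=\limsup_{t\to\infty}\|w(t)\|_{>Kt^\gamma},\qquad K>0.$$
Fix $K$, and fix $\beta\in(1/2,\gamma)$. We use Lemma 5 with
$$R=Kt^\gamma,\qquad v=K\gamma t^{\gamma-1},\qquad b=t^\beta,\qquad\mu=t^{\beta-1}.$$

Let $\phi$ be a unit vector supported in $x>R$. By (2),
$$
\begin{aligned}
\langle w(t),\phi\rangle={}&\langle U(t)\Pi_-w(0),\phi\rangle-i\int_0^t\langle G(s),U(s-t)\Pi_-\phi\rangle\,ds\\
&+i\int_t^\infty\langle G(s),U(s-t)\Pi_+\phi\rangle\,ds .
\end{aligned}
$$
Since $v,\mu\to0$, we have $\Pi_-w(0)\to\mathbf 1_{D<0}w(0)$. By (F2), the first term is $o(1)$ uniformly in $\phi$.

Write $s=t\theta$ and $l(\theta)=1-\gamma+\gamma\theta$. Split $G(s)$ at
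$$X=R+v(s-t)-b-4\mu|s-t|=(1-o(1))Kt^\gamma l(\theta),$$
where the $o(1)$ is uniform in $\theta\ge0$. By Lemma 5, the region $x<X$ contributes $O(t^{1-N(2\beta-1)})=o(1)$. Thus
$$\|w(t)\|_{>Kt^\gamma}\le\int_0^\infty t\,\|G(t\theta)\|_{>X}\,d\theta+o(1).$$
For large $t$, (3) bounds the integrand by the integrable function $4A(Kl(\theta))^{-\delta}$. For fixed $\theta>0$, (3) and (F1) also give
$$t\|G(t\theta)\|_{>X}\le4A(Kl(\theta))^{-\delta}\|w(t\theta)\|_{>X}+o(1).$$
To see that the free wave contributes $o(1)$ here, split its contribution at $x=t^{(1+\gamma)/2}$.

By strict concavity, $\lambda(\theta):=l(\theta)\theta^{-\gamma}>1$ for $\theta\ne1$. For such $\theta$ we eventually have $X\ge K\sqrt{\lambda(\theta)}\,(t\theta)^\gamma$. The reverse Fatou lemma gives
$$
m(K)\le4AK^{-\delta}\int_0^\infty l(\theta)^{-\delta}\,m\big(K\sqrt{\lambda(\theta)}\big)\,d\theta. \tag{5}
$$

For large $K$ this implies $m(K)\le m(K)/2$, so $m(K)=0$. Suppose that $K_*=\inf\{K:m(K)=0\}$ is positive. For $K<K_*$, divide (5) by $m(K)>0$:
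$$1\le4AK^{-\delta}\int_{\{\lambda\le(K_*/K)^2\}}l(\theta)^{-\delta}\,d\theta .$$
As $K\uparrow K_*$, the domain of integration decreases to $\{1\}$. This is a contradiction, so $m\equiv0$. ∎

## 4. Decomposition in time frequency

Put $G=0$ for $t<0$, and define
$$d(t)=-i\int_{-\infty}^tU(t-s)G(s)\,ds,\qquad f=\psi_+-\psi(0).$$
Then $d=0$ for $t\le0$, while $d=u-U(t)u(0)=w+U(t)f$ for $t\ge0$. Also $\|d(t)\|\le2$ and $U(-t)d(t)\rightharpoonup f$.

For $q\in C_c^\infty(\mathbb R)$, let $q(i\partial_t)$ be convolution in time with
$$\check q(\tau)=\frac1{2\pi}\int e^{-i\omega\tau}q(\omega)\,d\omega .$$
Fix an even $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$. Put $q_\pm(\omega)=\mathbf 1_{\pm\omega>0}(\chi(\omega/2)-\chi(\omega))$, and
$$S_\nu=\chi(i\partial_t/\nu),\qquad Q_\nu^\pm=q_\pm(i\partial_t/\nu),\qquad P_\nu=\mathbf 1_{D>0}\,q_+(D^2/\nu).$$
Thus $S_{2\nu}-S_\nu=Q_\nu^++Q_\nu^-$.

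**Lemma 6.** *For all $t\in\mathbb R$ and $\nu,R>0$,*
$$\|Q_\nu^+d(t)-U(t)P_\nu f\|_{>R}\le C_\delta A\big(\nu^{-1/2}R^{1-\delta}+\nu^{-1}R^{-\delta}\big), \tag{6}$$
$$\|Q_\nu^-d(t)\|_{>R}\le Ce^{-\sqrt\nu R/4}+C_\delta A\nu^{-1}R^{-\delta}. \tag{7}$$

*Proof.* The only quantitative bound on $G$ that we use is $\|G\|_{>R}\le AR^{-\delta}$. Passing to $\nu^{-1/4}d(t/\nu,x/\sqrt\nu)$ replaces $A$ in this bound by $A\nu^{\delta/2-1}$. We may therefore assume $\nu=1$.

By Fubini's theorem,
$$q_\pm(i\partial_t)d(t)=\int_0^\infty M_\pm(t-s)G(s)\,ds,\qquad M_\pm(\tau)=-i\int_0^\infty\check q_\pm(\tau-\sigma)U(\sigma)\,d\sigma.$$
Insert $e^{-\epsilon\sigma}$, use the kernel of $(\omega+i\epsilon+\partial_x^2)^{-1}$, and let $\epsilon\downarrow0$. This shows that $M_\pm(\tau)$ is convolution with
$$E_\pm(\tau,z)=\frac1{2\pi}\int q_\pm(\omega)e^{-i\omega\tau}\frac{e^{i\sqrt\omega|z|}}{2i\sqrt\omega}\,d\omega,$$
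where $\sqrt\omega=i\sqrt{|\omega|}$ for $\omega<0$.

*Positive frequencies.* The operator $U(\tau)P_1$ has kernel
$$K_\tau(z)=\frac1{2\pi}\int_1^2q_+(k^2)e^{ikz-ik^2\tau}\,dk.$$
Substituting $\omega=k^2$ gives $E_+(\tau,z)=-iK_\tau(|z|)$. Since $U(-T)d(T)\rightharpoonup f$,
$$Q_1^+d(t)-U(t)P_1f=-i\operatorname*{w-lim}_{T\to\infty}\int_0^TL_{t-s}*G(s)\,ds,$$
where
$$L_\tau(z)=\mathbf 1_{z<0}\big(K_\tau(-z)-K_\tau(z)\big).$$

Let $K_\tau^0$ be the restriction of $K_\tau$ to $\{z\tau>0,\ |z|\ge|\tau|\}$. Non-stationary phase gives $\|K_\tau-K^0_\tau\|_{L^1}\lesssim\langle\tau\rangle^{-2}$. In particular, convolution with $K^0_\tau$ is uniformly bounded on $L^2$.

It follows that $L_\tau$ is the sum of two kernels. The first is $K_\tau^0(-z)$ if $\tau>0$, and $-K_\tau^0(z)$ if $\tau<0$. It is supported in $z\le-|\tau|$. The second is supported in $z\le0$ and has $L^1$ norm $O(\langle\tau\rangle^{-2})$. Therefore
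$$\|L_\tau*G(s)\|_{>R}\lesssim\|G(s)\|_{>R+|\tau|}+\langle\tau\rangle^{-2}\|G(s)\|_{>R}.$$
Integration in $\tau$ gives (6).

*Negative frequencies.* We may assume $R\ge1$. Two integrations by parts in $\omega$ give
$$|E_-|+|\partial_zE_-|\lesssim\langle\tau\rangle^{-2}e^{-|z|/2}.$$
Take a smooth cutoff $\zeta$ equal to $0$ for $x\le R/4$ and to $1$ for $x\ge R/2$, with uniformly bounded derivatives. Apply the kernel representation to $\zeta d$, whose source is
$$\zeta G+2\partial_x(\zeta'd)-\zeta''d .$$
The first term contributes $O_\delta(AR^{-\delta})$. The other two are supported in $x\le R/2$, and contribute $O(e^{-R/4})$ on $x>R$. ∎

Set $f_\nu=\sum_{j\ge0}P_{2^j\nu}f=\mathbf 1_{D>0}(1-\chi(D^2/\nu))f$. By continuity, $S_{2^j\nu}d(t)\to d(t)$. Summing Lemma 6 gives, for $\sqrt\nu R\ge1$ and all $t\in\mathbb R$,
$$
\|d(t)-S_\nu d(t)-U(t)f_\nu\|_{>R}\le\mathcal E(\nu,R):=Ce^{-\sqrt\nu R/4}+C_\delta A\nu^{-1/2}R^{1-\delta}. \tag{8}
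$$
As $\nu\to0$ we have $f_\nu\to\mathbf 1_{D>0}f$. Hence, by (F2),
$$
\|w(t)\|_{>R}\le\|S_\nu d(t)\|_{>R}+\mathcal E(\nu,R)+o(1)\qquad(t\to\infty,\ \nu\to0). \tag{9}
$$

## 5. Proof of Theorem 2

By (6), the positive time frequencies of $d$ near $1/t$ are small in the exterior region. Since $d$ vanishes for negative times, analyticity forces the nearby negative frequencies to be small as well.

**Lemma 7.** *Let $g$ be a continuous Hilbert-space-valued function on $\mathbb R$, with $\|g\|\le2$ and $g=0$ on $(-\infty,0]$. Let $t>0$, let $J\ge1$ be an integer, and suppose that*
$$\sum_{j=0}^{J-1}\sup_s\|Q^+_{2^j/t}\,g(s)\|\le C_02^{-J}.$$
*Then $\|S_\nu g(t)\|\le C(C_0)/J$ for $\nu=J/(30t)$.*

*Proof.* By scaling and duality, assume that $t=1$ and that $g$ is scalar. Put
$$h=S_{2^J}g-\sum_{j<J}Q^+_{2^j}g=S_1g+\sum_{j<J}Q^-_{2^j}g.$$
The first expression shows that $|h|\le C$ on $\mathbb R$ and $|h|\le C2^{-J}$ on $(-\infty,-1]$.

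The second shows that $h=\check p*g$, where $p\in C_c^\infty$ is supported in $(-\infty,2]$. For $\operatorname{Im}z\ge0$ we have $|\check p(z)|\le C_J(1+|z|)^{-2}e^{2\operatorname{Im}z}$. Thus $h$ is entire, and $e^{2iz}h(z)$ is bounded in the upper half-plane.

The harmonic measure of $(-\infty,-1]$ at $z$ is $\arg(z+1)/\pi$. Majorizing $\log|e^{2iz}h|$ by its Poisson integral gives
$$|h(z)|\le Ce^{2\operatorname{Im}z}\,2^{-J\arg(z+1)/\pi},$$
with $C$ independent of $J$. On the upper semicircle $|z-1|=1$ we have $\arg(z+1)\ge\frac13\operatorname{Im}z$. Since $\frac{\log2}{3\pi}>\frac1{15}$, it follows that $|h(z)|\le Ce^{-2\nu\operatorname{Im}z}$ there.

In the integral
$$S_\nu h(1)=\int\nu\check\chi(\nu(1-z))h(z)\,dz,$$
replace the segment $[0,2]$ by this semicircle. We have $|\check\chi(\zeta)|\le C|\zeta|^{-2}e^{2|\operatorname{Im}\zeta|}$, so the integrand is $O(\nu^{-1}|1-z|^{-2})$ on the new contour. Hence $|S_\nu h(1)|\le C/\nu$.

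Finally, $S_\nu S_{2^J}=S_\nu$, so $S_\nu g-S_\nu h=O(2^{-J})$. ∎

Let $\delta>2$ and $\kappa=\min(1,\delta/2-1)$. Using the unitary Fourier transform on $\mathbb R^n$, define
$$\epsilon(t)^2=t^{-\kappa}+\sum_{k=1}^n\int\min\Big(t\xi_k^2,\frac1{t\xi_k^2}\Big)|\hat f(\xi)|^2d\xi,\qquad\ell(t)=1+\log\frac{1+4n}{\epsilon(t)^2}.$$
We have $\epsilon^2\le1+4n$, and $\log\epsilon^2$ is $1$-Lipschitz in $\log t$. Also $\int_1^\infty\epsilon^2\,dt/t\le1/\kappa+2n\|f\|^2$. So $\ell$ is a gauge. It is the same for all $2n$ half-spaces, and $\ell(t)\lesssim1+\log t$.

Fix $K\ge10$. For large $t$ put
$$R=K\sqrt{t/\ell(t)},\qquad J=\lfloor\ell(t)/3\rfloor,\qquad\nu=J/(30t).$$
On the frequency support of $P_{2^j/t}$ we have $1\le t\xi_1^2\le2^{j+2}$. Thus $\|P_{2^j/t}f\|\le2^{1+j/2}\epsilon(t)$. By (6),
$$\sum_{j<J}\sup_s\|Q^+_{2^j/t}d(s)\|_{>R}\lesssim2^{J/2}\epsilon+t^{1-\delta/2}\ell^{\delta/2}\lesssim2^{J/2}e^{-\ell/2}\le2^{-J}.$$
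Lemma 7, applied to $g=\mathbf 1_{x>R}d$, gives $\|S_\nu d(t)\|_{>R}\lesssim1/J\to0$.

For large $t$ we have $\sqrt\nu R\ge K/10$. Moreover $\nu\to0$ and $\nu^{-1/2}R^{1-\delta}\to0$. So (9) yields
$$\limsup_{t\to\infty}\|w(t)\|_{>K\sqrt{t/\ell(t)}}\le Ce^{-K/40},$$
with $C$ absolute. After enlarging $C$, this also holds for $0<K<10$. Summing over the half-spaces proves Theorem 2. Since $\ell\to\infty$, Theorem 1 follows for $\delta>2$. ∎

## 6. Proof of Theorem 1 for $\delta=2$

Constants in this section may depend on $A$. For $\delta=2$ we have $\mathcal E(\nu,R)\le C/(\sqrt\nu R)$.

**Step 1: tightness at scale $\sqrt t$.** Take $K\ge1$, $R=K\sqrt t$ and $\nu=K^{-2/3}/t$. Since $\|\partial_tS_\nu d\|\le C\nu$,
$$\|S_\nu d(t)-S_\nu d(0)\|\le CK^{-2/3}.$$
Since $d(0)=0$, estimate (8) at time zero gives
$$\|S_\nu d(0)\|_{>R}\le\|f_\nu\|_{>R}+CK^{-2/3}=o(1)+CK^{-2/3}.$$
By (9),
$$
\limsup_{t\to\infty}\|w(t)\|_{>K\sqrt t}\le CK^{-2/3}. \tag{10}
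$$

**Step 2: rescaling.** Put $d_T(t,x)=T^{1/4}d(Tt,\sqrt Tx)$ and $G_T(t,x)=T^{5/4}G(Tt,\sqrt Tx)$. Then $\|G_T(t)\|_{>X}\le AX^{-2}$.

By (F1), a fixed free wave, rescaled like $d$, tends to zero in $L^2_{\rm loc}$ for each $t>0$. Therefore (10) and (8) give, for $t>0$, $0<X<X'$ and $\Lambda\ge1$,
$$
\begin{aligned}
\limsup_{T\to\infty}\|d_T(t)\|_{L^2(X,X')}&\le C(\sqrt t/X)^{2/3},\\
\limsup_{T\to\infty}\|(d_T-S_\Lambda d_T)(t)\|_{L^2(X,X')}&\le C/(\sqrt\Lambda X).
\end{aligned}\tag{11}
$$
Also $\partial_x^2S_\Lambda d_T=S_\Lambda G_T-i\partial_tS_\Lambda d_T$. So $S_\Lambda d_T\in C_t^\infty H_x^2$, and interpolation on a half-line gives
$$
\|\partial_xS_\Lambda d_T(t)\|_{>1}^2\le C\Lambda. \tag{12}
$$

With $t=e^s$, define
$$\mathcal Tv(s,y)=t^{1/4}e^{-iy^2/8}v(t,\sqrt t\,y),\qquad\mathcal L=i\partial_s+\partial_y^2+y^2/16.$$
By (4), $\mathcal L\mathcal Tv=t\,\mathcal T(i\partial_t+\partial_x^2)v$.

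Let $\mu$ be any vague limit of $|\mathcal Td_T|^2\,ds\,dy$ on $\mathbb R\times(0,\infty)$, along a sequence $T\to\infty$. By (11), for every bounded open interval $I$,
$$
\mu(I\times(K,\infty))\le C|I|\min(1,K^{-4/3}). \tag{13}
$$
We show that $\mu=0$.

**Step 3: a Carleman inequality.** Fix $y_0>0$. Let $k_0\ge0$ be smooth on $(y_0,\infty)$, equal to $5/(y-y_0)$ near $y_0$, and zero for $y\ge2y_0$. For large $N$, define on $y>y_0$
$$k=k_0+N\chi(y/N^3)+\frac1{10(y+N^3)},\qquad B=\exp\Big(2\int_{2y_0}^yk\Big),\qquad q=\frac{y^2}{16}+k^2-k'.$$
The weight $B$ vanishes like $(y-y_0)^{10}$ at $y_0$, and is $O_N(y^{1/5})$ at infinity.

Let $\vartheta\in C_c^\infty(\mathbb R)$ be a real function of $s$. Let $Z\in C_s^1H_y^2$ vanish for large $y$. We claim that, with integrals over $y>y_0$,
$$
\iint B\Big(2q'\vartheta^2-\frac{\vartheta'^2}k\Big)|Z|^2\le\iint\frac{B\vartheta^2}k|\mathcal LZ|^2. \tag{14}
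$$
Indeed, $F=\sqrt BZ$ satisfies
$$\sqrt B\mathcal LZ=iF_s+F_{yy}-2kF_y+qF.$$
Pair this with $-4\vartheta^2F_y$, and use $\partial_s\int\operatorname{Re}\langle iF,F_y\rangle\,dy=2\int\operatorname{Re}\langle iF_s,F_y\rangle\,dy$. The boundary terms vanish, and we obtain
$$\iint\vartheta^2\big(8k|F_y|^2+2q'|F|^2\big)=-4\iint\operatorname{Re}\big\langle\vartheta\sqrt B\mathcal LZ+i\vartheta'F,\ \vartheta F_y\big\rangle .$$
Two applications of $4ab\le4ka^2+b^2/k$ prove (14). By mollification in $s$, it remains valid for $Z\in C_sH_y^2\cap C_s^1L_y^2$ vanishing for large $y$.

**Step 4: passage to the limit.** Fix $N$ and $\vartheta$. Apply (14) to
$$Z=\chi(y/Y)\,\mathcal TS_\Lambda d_T,\qquad\Lambda=Y^{1/2}.$$
Let first $T\to\infty$ along the chosen sequence, and then $Y\to\infty$. The weights on both sides of (14) are continuous when extended by zero to $y\le y_0$, and they are $O(y^{6/5})$. All integrals in this step are over $s\in\operatorname{supp}\vartheta$.

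*The left side.* Summing the second bound in (11) dyadically gives
$$\limsup_T\iint_{y_0<y<2Y}y^{6/5}|\mathcal T(d_T-S_\Lambda d_T)|^2\lesssim1/\Lambda .$$
By (13), $y^{6/5}$ is $\mu$-integrable. So in the limit we may replace $|Z|^2\,ds\,dy$ by $\mu$.

*The cutoff error.* By (11) and (12), the commutator of $\mathcal L$ with $\chi(y/Y)$ contributes at most
$$CY^{6/5}\limsup_T\iint_{Y<y<2Y}\big(|\mathcal TS_\Lambda d_T|^2+Y^{-2}|\mathcal T\partial_xS_\Lambda d_T|^2\big)\lesssim Y^{6/5}\big(Y^{-4/3}+Y^{-2}\Lambda\big).$$
This tends to zero.

*The source term.* This is $t\chi(y/Y)\mathcal TS_\Lambda G_T$. The region $y>Y_1$ contributes $O(Y_1^{6/5-4})$, uniformly in $T$ and $\Lambda$. It therefore suffices to consider a continuous weight $\omega\ge0$ with compact support in $\{t,x>0\}$.

Put $\eta_\Lambda(t)=\Lambda|\check\chi(\Lambda t)|$. By Cauchy–Schwarz,
$$\iint\omega|S_\Lambda G_T|^2\le C\iint(\eta_\Lambda*_t\omega)|G_T|^2 .$$
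As $\Lambda\to\infty$, we have $\eta_\Lambda*_t\omega\to\|\check\chi\|_{L^1}\omega$ in $L_t^1L_x^\infty$, with supports staying away from $x=0$. On the support of $\omega$, (3) and (F1) give $|G_T|\le Ax^{-2}|d_T|+o_{L^2}(1)$. Since $t^2x^{-4}=y^{-4}$, the limiting source term is at most $C_A\iint B\vartheta^2k^{-1}y^{-4}\,d\mu$. Here $C_A$ is independent of $N$ and $\vartheta$.

We conclude that
$$
\iint B\Big[2q'\vartheta^2-\frac{\vartheta'^2}k-\frac{C_A\vartheta^2}{ky^4}\Big]d\mu\le0. \tag{15}
$$
By (13) and dominated convergence, this also holds for $\vartheta=e^{-\langle s\rangle/20}$. We now fix this $\vartheta$.

**Step 5: $N\to\infty$.** For $y\ge2y_0$ we have $2q'=y/4+O(1/N)$. Also $1/k\le1/N$ for $y\le N^3$, and $1/k\le20y$ for $y\ge N^3$. So for large $N$ the bracket in (15) is at least $\vartheta^2y/8$ on $y\ge2y_0$.

On $(y_0,2y_0)$ we have $B\le C(y-y_0)^{10}$ and $|q'|\le CN(y-y_0)^{-3}$. The integrand there is therefore $O(N\vartheta^2)$. For $y\ge3y_0$ we have $B\ge e^{2Ny_0}$. Thus
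$$e^{2Ny_0}\iint_{y\ge3y_0}\vartheta^2y\,d\mu\le CN .$$
Let $N\to\infty$, and then $y_0\to0$. This gives $\mu=0$.

Hence $d_T\to0$ in $L^2_{\rm loc}(\{t,x>0\})$. Since $d_T$ is bounded in $L_t^\infty L_x^2$ and vanishes for $t\le0$, we get $S_\Lambda d_T(1)\to0$ in $L^2(\varepsilon,K)$ for each $\Lambda$. By (11), $d_T(1)\to0$ in $L^2(\varepsilon,K)$. Together with (F1) and (10), this gives
$$\limsup_{T\to\infty}\|w(T)\|_{>\varepsilon\sqrt T}\le CK^{-2/3}$$
for every $K$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

We return to $\mathbb R^n$. In each case we construct, for large $t$, a smooth bounded real $V$ and a function $v$ such that
$$
\int^\infty\|(i\partial_t+\Delta-V)v\|\,dt<\infty. \tag{16}
$$
Cut $V$ off smoothly at earlier times, and let $\mathcal U(t,s)$ be its unitary propagator. By (16), the limit $\psi(t)=\lim_{T\to\infty}\mathcal U(t,T)v(T)$ exists. It is an exact solution, and $\|\psi(t)-v(t)\|\to0$.

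In each construction $\|v(t)\|$ tends to a positive constant, by which we divide. The mass of $v$ will lie asymptotically in $|x|=o(t)$, so $\psi_+=0$ by (F1).

Given the gauge $\ell$, put $N_j=e^{\ell(e^j)}$, so that $\sum_jN_j^{-1}<\infty$. With $\tau=\log t$, define
$$H(\tau)=\sum_{j\ge0}\frac1{N_j^2+(\tau-j)^2}.$$
Each summand $h_j$ satisfies $|h_j^{(k)}|\le C_kh_j^{1+k/2}$ and $\int h_j=\pi/N_j$. Hence $H$ is smooth and bounded, and
$$
\int H\,d\tau<\infty,\quad|H'|\lesssim H^{3/2},\quad|H''|\lesssim H^2,\quad H\gtrsim e^{-2\ell(t)},\quad H\gtrsim\langle\tau\rangle^{-2}. \tag{17}
$$
The last two bounds come from the terms $j=\lfloor\tau\rfloor$ and $j=0$. The first two show that $H\to0$.

If $R=\sqrt{\eta(\tau)t}$ and $\sigma=\frac12\log\eta$, then the coefficient in (4) is
$$
b=\frac{\eta^2}{16}-\frac{\eta^2}4(\sigma_\tau^2+\sigma_{\tau\tau}). \tag{18}
$$

### 7.1. Part (a)

Let $a=(n-1)/2\in[0,1]$. Fix a smooth $p:[0,\infty)\to[\frac12,1]$ with $p(\zeta)=1-\zeta^2/16$ on $[0,1]$ and $p=1$ on $[2,\infty)$. For functions of $(\eta,z)$, primes denote $\partial_z$ and dots denote $\partial_\eta$.

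**Lemma 8.** *There are smooth real functions $\Phi>0$ and $\Gamma$ of $(\eta,z)\in(0,1)\times(0,\infty)$ with the following properties. Put $\Psi=z^a\Phi$, $m=-\Phi'/\Phi$ and $\lambda=\dot\Phi/\Phi$. Then*
$$\Phi''+\frac{2a}z\Phi'=p(\eta z)\Phi,\qquad(\Psi^2\Gamma')'=-\Psi^2\lambda,\qquad\int_0^\infty\Psi^2dz=1 .$$
*Moreover, uniformly in $\eta$:*

1. *$\frac12\le m\le1+a/z$ and $\Psi\lesssim e^{-z/3}$. For $z\ge1$, $\Psi\gtrsim e^{-z}$.*
2. *$|\Gamma|+|\Gamma'|+|\dot\Gamma|\lesssim\langle z\rangle^C$. For $z\le1$, $|\Gamma'|\lesssim z$ and $|\Gamma''|\lesssim1$.*

*Proof.* For $z\ge2/\eta$, take $\Phi$ to be a positive multiple of $e^{-z}$, $K_0(z)$ or $e^{-z}/z$, for $n=1,2,3$ respectively. There $1\le m\le1+a/z$. For $n=2$ this follows from
$$e^zK_0(z)=\int_0^\infty e^{-\zeta}\zeta^{-1/2}(2z+\zeta)^{-1/2}d\zeta .$$

Continue $\Phi$ backward by the differential equation. Then
$$m'=F(z,m):=m^2-\frac{2a}zm-p(\eta z).$$
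We have $F(z,\frac12)<0$ and $F(z,1+a/z)\ge-a^2/z^2\ge(1+a/z)'$. Backward comparison gives $\frac12\le m\le1+a/z$ for all $z>0$. So $\Phi$ stays positive, $e^{z/2}\Phi$ is nonincreasing, and $e^z\Psi$ is nondecreasing. After normalization, $\Psi(1)\asymp1$ and item 1 follows.

We also have
$$
\int_z^\infty\Psi^2\zeta^k\,d\zeta\lesssim_kz^k\Psi(z)^2\ \ (z\ge1),\qquad\int_0^z\Psi^2\lesssim z\Psi(z)^2\ \ (z\le1),\qquad\int_0^1\Psi^{-2}\lesssim1. \tag{19}
$$
The first two bounds follow from the monotonicity just stated. For the third, note that $(z^{2a}\Phi')'>0$. Hence $-z^{2a}\Phi'\gtrsim1$ on $(0,1]$, which says that $\Psi^{-2}\lesssim(1/\Phi)'$ there.

Differentiating the equation for $m$ in $\eta$ gives
$$(\Psi^2\dot m)'=-\Psi^2zp'(\eta z),\qquad(\Psi^2\ddot m)'=\Psi^2\big(2\dot m^2-z^2p''(\eta z)\big).$$
Both $\dot m$ and $\ddot m$ vanish for $z>2/\eta$. Integrate from infinity and use (19). This gives $|\dot m|\lesssim z$ and $|\ddot m|\lesssim z^2$ for $z\ge1$, and $|\dot m|+|\ddot m|\lesssim\Psi^{-2}$ for $z\le1$.

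So the first two $\eta$-derivatives of $\int_1^zm$ are $O(\langle z\rangle^3)$. Since
$$\Phi(z)=\Phi(1)e^{-\int_1^zm},\qquad\Phi(1)^{-2}=\int_0^\infty z^{2a}e^{-2\int_1^zm}dz,$$
we obtain $|\lambda|+|\dot\lambda|\lesssim\langle z\rangle^3$. Differentiating the normalization twice gives
$$\int_0^\infty\Psi^2\lambda=0,\qquad\int_0^\infty\Psi^2(2\lambda^2+\dot\lambda)=0.$$

Define $\Gamma$ by $\Gamma(\eta,0)=0$ and $\Gamma'=-\Psi^{-2}\int_0^z\Psi^2\lambda$. Then
$$\dot\Gamma'=-2\lambda\Gamma'-\Psi^{-2}\int_0^z\Psi^2(2\lambda^2+\dot\lambda),\qquad\Gamma''=-\lambda-2(a/z-m)\Gamma'.$$
For $z\ge1$, replace each $\int_0^z$ by $-\int_z^\infty$. Item 2 now follows from (19). ∎

For large $t$, put
$$\eta=\frac1{8\log(1/H)},\qquad R=\sqrt{\eta t},\qquad ds=\frac{dt}{R^2}=\frac{d\tau}\eta .$$
By (17), $R\ge\frac15\sqrt{t/\ell(t)}$ and $R^2\gtrsim t/\log\log t$. By (17) and (18),
$$|b-\eta^2/16|+|\eta_{ss}|+\eta_s^2\lesssim\eta^2H .$$

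Let $Z=\Phi(\eta,z)e^{i(s+\eta_s\Gamma(\eta,z))}$, where $z=|x|/R$. The equation for $\Gamma$ cancels the imaginary terms in the following computation:
$$(i\partial_s+\Delta_z+bz^2)Z=\big[p(\eta z)-1+bz^2-\eta_{ss}\Gamma-\eta_s^2(\dot\Gamma+\Gamma'^2)\big]Z .$$
Let $W(t,|x|)$ be the lens transform of $Z$, and put $E=(i\partial_t+\Delta)W$ for $x\ne0$. Then
$$|E|\lesssim R^{-2}\big(\eta^2H+\mathbf 1_{z>1/\eta}\big)\langle z\rangle^C|W|.$$
Since $e^{-1/(4\eta)}=H^2$, Lemma 8 gives
$$\|E(t)\|\lesssim\frac{\eta^2H+H^2}{\eta t}\lesssim\frac Ht,$$
which is integrable in $t$.

It remains to remove the singularity at the origin. Choose a smooth nondecreasing function $\varrho$, equal to $2$ on $[0,1]$ and to the identity on $[3,\infty)$. Put $v(t,x)=W(t,\varrho(|x|))$. Then
$$(i\partial_t+\Delta)v=E(t,\varrho)+c_1W_\varrho+c_2W_{\varrho\varrho},$$
where
$$c_1=\varrho''+(n-1)\Big(\frac{\varrho'}{|x|}-\frac1\varrho\Big),\qquad c_2=\varrho'^2-1 .$$
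These coefficients are real, smooth, and supported in $|x|\le3$. Define
$$V=\frac{c_1|W|_\varrho+c_2|W|_{\varrho\varrho}}{|W|}.$$
For $|x|\le3$ we have $\varrho\in[2,3]$. The bound on $m$ and the equation for $\Phi$ show that $|W|_\varrho/|W|$ and $|W|_{\varrho\varrho}/|W|$ are bounded there. So $V$ is bounded.

The phase of $W$ is
$$\Theta=\frac{R_t\varrho^2}{4R}+s+\eta_s\Gamma(\eta,\varrho/R).$$
For $\varrho\in[2,3]$, Lemma 8 gives
$$|\Theta_\varrho|+|\Theta_{\varrho\varrho}|\lesssim R^{-2},\qquad|W|\lesssim R^{-n/2+a}=R^{-1/2}.$$
Also $|E(t,\varrho)|\lesssim R^{-2}|W|$ there. Therefore $(i\partial_t+\Delta-V)v=O(R^{-5/2})$ on $|x|\le3$. This is integrable in $t$, which proves (16).

Finally, $\|v\|^2\to|S^{n-1}|$. For $K\ge1$ and large $t$,
$$\int_{|x|>K\sqrt{t/\ell(t)}}|v|^2\ge|S^{n-1}|\int_{5K}^\infty\Psi^2\gtrsim e^{-10K}.$$
This proves (a). ∎

### 7.2. Part (b) for $\delta=2$

Take a real $V_0\in C_c^\infty$ such that $-\Delta+V_0$ has the eigenvalue $-1$. Its eigenfunction $\Phi$ decays exponentially. Put $R=\sqrt{tH}$ and $V=R^{-2}V_0(x/R)$. Then $|V|\lesssim\langle x\rangle^{-2}$.

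Let $v$ be the lens transform of $e^{is}\Phi$. By (18) with $\eta=H$, the error in (16) is $O(R^{-2}H^2)=O(H/t)$, which is integrable. By (17), $e^{-2\ell(t)}\sqrt t=o(R)$. This proves the claim. ∎

### 7.3. Part (b) for $1<\delta<2$

We let a shell expand freely, and slow it down from time to time by a short oscillatory pulse.

For large $j$, put
$$T_j=e^j,\qquad\epsilon_j=H(j),\qquad L_j=\epsilon_jT_j,\qquad R_j=L_j^\gamma .$$
By (17), $\sum\epsilon_j<\infty$, $\epsilon_{j+1}/\epsilon_j\to1$ and $\epsilon_j\gtrsim j^{-2}$. Since $\gamma>1/2$, the numbers $\kappa_j=T_j/(\epsilon_jR_j^2)$ are summable.

Let $R^{(j)}(t)$ be the affine function with values $R_j$ at $T_j$ and $R_{j+1}$ at $T_{j+1}$. Its slope $b_j$ satisfies $b_j\asymp R_j/T_j$ and $b_j/b_{j-1}\to e^{\gamma-1}\ne1$.

Fix a real $\phi\in C_c^\infty(\{1<|x|<2\})$ with $\|\phi\|=1$, and set
$$a_j=(R^{(j)})^{-n/2}\phi(x/R^{(j)}),\qquad\Theta_j=\frac{b_j|x|^2}{4R^{(j)}},\qquad v_j=a_je^{i\Theta_j}.$$
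Then $\partial_t\Theta_j+|\nabla\Theta_j|^2=0$. By (4), $\|(i\partial_t+\Delta)v_j\|\lesssim R_j^{-2}$ for $t\ge T_j$.

On $[T_j+L_j,T_{j+1}]$ take $v=v_j$ and $V=0$. The integrated error there is $O(\kappa_j)$.

On $I_j=[T_j,T_j+L_j]$, let $\theta(t)$ increase smoothly from $0$ to $\pi/2$. We take it constant near the endpoints, with $\theta^{(k)}=O(L_j^{-k})$. Let $\zeta\in C_c^\infty$ be real and equal to $1$ on $|x|\le3$. Put
$$\varphi=\Theta_j-\Theta_{j-1},\qquad V=-2\theta'\zeta(x/R_j)\sin\varphi,\qquad v^0=\cos\theta\,v_{j-1}+\sin\theta\,v_j .$$
Since $L_j=R_j^\delta$, we have $|V|\lesssim\langle x\rangle^{-\delta}$.

On the support of $v^0$ we have $V=i\theta'(e^{i\varphi}-e^{-i\varphi})$. Therefore
$$
\begin{aligned}
(i\partial_t+\Delta-V)v^0={}&i\theta'(a_j-a_{j-1})\big(\cos\theta\,e^{i\Theta_j}+\sin\theta\,e^{i\Theta_{j-1}}\big)\\
&+c_+e^{i\Theta_+}+c_-e^{i\Theta_-}+O_{L^2}(R_j^{-2}),
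\end{aligned}
$$
where
$$\Theta_+=\Theta_j+\varphi,\quad\Theta_-=\Theta_{j-1}-\varphi,\quad c_+=-i\theta'\sin\theta\,a_j,\quad c_-=i\theta'\cos\theta\,a_{j-1}.$$
On $I_j$, both $R^{(j)}$ and $R^{(j-1)}$ equal $R_j(1+O(\epsilon_j))$. So $\|a_j-a_{j-1}\|\lesssim\epsilon_j$, and the first term has integrated norm $O(\epsilon_j)$.

The terms with $c_\pm$ are nonresonant. Indeed, on their supports,
$$\partial_t\Theta_\pm+|\nabla\Theta_\pm|^2=2|\nabla\varphi|^2=:\Omega\asymp R_j^2/T_j^2 .$$
Put $k_\pm=c_\pm/\Omega$, so that $\|k_\pm\|\lesssim\kappa_j$. On $I_j$ define
$$v=v^0+k_+e^{i\Theta_+}+k_-e^{i\Theta_-}.$$
The corrections vanish near the endpoints of $I_j$, so $v$ is smooth. For each sign,
$$(i\partial_t+\Delta-V)(ke^{i\Theta})=e^{i\Theta}\big[-c+i(k_t+2\nabla\Theta\cdot\nabla k+k\Delta\Theta)+\Delta k-Vk\big].$$
The term $-c$ cancels the nonresonant term above.

A time derivative of $k$ costs $O(L_j^{-1})$, and a space derivative costs $O(R_j^{-1})$. Also $|\nabla\Theta|\lesssim R_j/T_j$, $|\Delta\Theta|\lesssim1/T_j$, $|V|\lesssim1/L_j$, and $L_j\le T_j\le R_j^2$. So the remaining terms are $O_{L^2}(\kappa_j/L_j)$.

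The integrated error on $I_j$ is thus $O(\epsilon_j+\kappa_j)$. This is summable, which proves (16).

We have $\|v\|=1$ between the pulses, so the resulting solution has norm one. For $t\in[T_j,T_{j+1}]$, the function $v(t)$ is supported where $|x|\asymp R_j\asymp(tH)^\gamma$. By (17) and $\gamma<1$, we have $e^{-2\ell(t)}t^\gamma=o(R_j)$. This completes the proof of Theorem 3. ∎
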